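\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\CKh}{\operatorname{CKh}}
\newcommand{\rKh}{\widetilde{\operatorname{Kh}}}
\newcommand{\HFK}{\widetilde{\operatorname{HFK}}}
\newcommand{\CFK}{\widetilde{\operatorname{CFK}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hd}{\widehat{\partial}}
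\newcommand{\hH}{\widehat{H}}
\newcommand{\hL}{\widehat{\mathcal{L}}}

\begin{document}

\title[Pointed links and a filtered exterior algebra]{Pointed Khovanov homology and knot Floer homology through a filtered exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldwin, Levine, and Sarkar defined a Khovanov homology for pointed links and proved that the $E_1$ page of its cube of resolutions agrees with one arising in knot Floer homology. We give a short proof of this theorem and of the properties of the invariant that accompany it. For an unlink, both theories are the associated graded module of a filtered exterior algebra, and every merge and split is induced by the identity map of that algebra. No holomorphic triangle has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

The theorems considered here grew out of a conjecture that goes back, for knots, to Rasmussen \cite{Ras}.

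\begin{conjecture}
If $L\subset S^3$ has $l$ components, $p\in L$, and $\F$ is a field, then
\[
2^{l-1}\rank\rKh(L,p;\F)\ge\rank\widehat{\operatorname{HFK}}(L;\F).
\]
\end{conjecture}

Spectral sequences establishing Rasmussen's inequality have been found by Dowlin \cite{Dow} over $\mathbb{Q}$ and by Nahm \cite{Nah} over $\Z_2$. Earlier, Baldwin, Levine, and Sarkar \cite{BLS} had proposed an approach through pointed links. Our purpose is to simplify the proofs of their main results.

A \emph{pointed link} $\LL=(L,\p)$ is an oriented link with a finite set $\p$ of marked points. It is \emph{non-degenerate} if $\p$ meets every component. Put $m=|\p|$, and let $\Lambda$ be the exterior algebra on generators $y_p$, $p\in\p$. The pointed Khovanov complex $\CKh(L,\p)$, recalled in Section \ref{sec:kh}, is a differential $\Lambda$--module with homology $\Kh(L,\p)$. It is modeled on the knot Floer homology $\HFK(\hL)$, where $\hL$ is $\LL$ together with a distant, once-marked unknot.

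\begin{theorem}[{\cite[Theorem 1.3]{BLS}}]\label{thm:properties}
Let $\LL=(L,\p)$ be a pointed link with $\p\ne\varnothing$.
\begin{enumerate}
\item Up to chain homotopy equivalence over $\Lambda$, the complex $\CKh(L,\p)$ depends only on the isotopy class of $\LL$.
\item If $p\in\p$ shares its component with another marked point, then $\Kh(L,\p)\cong\Kh(L,\p\smallsetminus\{p\})\otimes V$, where $V=\Z^2$ has generators in bigradings $(0,0)$ and $(1,2)$.
\item For every field $\F$ and every $p\in\p$, we have $\rank\Kh(L,\p;\F)\le 2^m\rank\rKh(L,p;\F)$, with equality for knots.
\item If $\LL$ is a non-degenerate unlink, then $\Kh(L,\p)$ and $\HFK(\hL)$ are free abelian of rank $2^m$ and are isomorphic, canonically up to sign.\footnote{The rank is misprinted as $2^l$ in \cite[Theorem 1.3]{BLS}; it appears correctly in Section 3.4 there.} These isomorphisms identify, up to sign, the maps associated to merges and splits of planar unlinks.
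\end{enumerate}
\end{theorem}

Now take a diagram of $L$ with a marked point on every edge. Baldwin and Levine \cite{BL} constructed a complex $(X,D)$, filtered by the cube of resolutions, which computes $\HFK(-\hL;\Z_2)$. It carries a second filtration, whose associated graded complex $(X,D^0)$ is conjectured in \cite{BLS} to be quasi-isomorphic to $\CKh(L,\p;\Z_2)$. The conjecture rests on the following result.

\begin{theorem}[{\cite[Theorems 1.7 and 4.4]{BLS}}]\label{thm:E1}
For the cubical filtrations, the $E_1$ pages of $(X,D^0)$ and $\CKh(L,\p;\Z_2)$ are isomorphic as delta-graded chain complexes of $\Lambda$--modules. In particular, the $E_2$ pages are isomorphic.
\end{theorem}

We deduce Theorems \ref{thm:properties}(4) and \ref{thm:E1} from a common model. For a non-degenerate unlink with components $L_1,\dots,L_l$, set
\[
\sigma_i=\sum_{p\in\p\cap L_i}y_p,\qquad J=(\sigma_1,\dots,\sigma_l)\subset\Lambda,\qquad G(L)=\bigoplus_k G^k(L),\quad G^k(L)=J^k/J^{k+1}.
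\]
Suppose that $L'$ comes from splitting $L_1$ in two, so that $\sigma_1=\sigma'+\sigma''$. Then $J'=J+(\sigma')$ and $(\sigma')^2=0$, whence $J^k\subset (J')^k\subset J^{k-1}$. The identity of $\Lambda$ therefore induces maps
\begin{equation}\label{eq:model}
G^k(L)\to G^k(L')\quad\text{(split)},\qquad G^k(L')\to G^{k-1}(L)\quad\text{(merge)}.
\end{equation}
We show that both theories assign $G(L)$ to an unlink and \eqref{eq:model} to a saddle. On the Khovanov side this is a short calculation. On the Floer side the reason is that, once the $w$ basepoints are forgotten, the homology is $\Lambda$ for every $L$, and a saddle map becomes a handleslide isomorphism. The $w$ basepoints only filter $\Lambda$, and a rank count identifies the filtration.

The proof in \cite{BLS} equips each theory with the action of a second exterior algebra. It determines the resulting modules using a further family of basepoint maps and signed boundary degenerations, and then computes the Floer merge and split maps separately, by finding triangles and degenerating their moduli spaces. None of these steps is needed here. We take definitions from \cite{BL,BLS}, but no lemma of \cite{BLS}. Our outside inputs are the Reidemeister invariance of Khovanov homology and the basic invariance theorem of Heegaard Floer theory (Theorem \ref{thm:HF}).

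\begin{remark}
That saddle maps simplify when one type of basepoint is forgotten is familiar from work of Sarkar \cite{SarTau} and Zemke \cite{Zem}. What we add is that, for unlinks, the simplified map determines the original one. Juh\'asz and Marengon \cite{JM} give a related computation of cobordism maps between unlinks, which recovers the reduced Khovanov TQFT. The basepoint action comes from \cite{BL,SarMove}, and its derivation from $\partial^2=0$ is as in \cite[Remark 3.4]{BLS}. Our proofs of Theorem \ref{thm:properties}(1) and (2) are those of \cite{BLS} in condensed form, and use the homotopy of \cite{HN,BS}. For (3), a change of variables in Lee's complex \cite{Lee} replaces the decomposition theorem of Khovanov \cite{Kho} used in \cite{BLS}.
\end{remark}

\section{The Khovanov side}\label{sec:kh}

In this section the coefficient ring $R$ is $\Z$ or a field.

\subsection{The pointed complex}
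Let $(\CKh(L),d)$ be the Khovanov complex of a diagram $L$, built from the Frobenius algebra $R[x]/(x^2)$. It is bigraded by $(h,q)$, and $\delta=h-q/2$. Let $x_p$ be multiplication by $x$ on the circle through $p$. Color the diagram like a checkerboard, with white unbounded region. Put $\xi_p=x_p$ if $L$ is oriented at $p$ as the boundary of a black region, and $\xi_p=-x_p$ otherwise. The $\xi_p$ are commuting chain maps of square zero, and the sign changes whenever $p$ passes through a crossing. Give $y_p$ bigrading $(1,2)$, and define
\[
\CKh(L,\p)=\Lambda\otimes\CKh(L),\qquad d_\p=d+\sum_{p\in\p}y_p\xi_p .
\]
We use the Koszul sign rule: operators on $\CKh(L)$ of odd $h$--degree anticommute with each $y_p$. Up to a grading shift, $\rKh(L,p)$ is the homology of $\CKh(L)/\xi_p\CKh(L)$.

\subsection{Invariance and ranks}

\begin{proof}[Proof of Theorem \ref{thm:properties}(1)]
It suffices to treat Reidemeister moves in disks without marked points, and slides of a marked point through a crossing. For a Reidemeister move, the equivalences and homotopies of \cite[Section 4]{BN} are combinations of cobordisms supported over the disk. They commute with every $\xi_p$, and so extend to $\CKh(L,\p)$.

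Let $p$ slide through a crossing $c$ to $p'$. Let $H$ run backwards along each edge of the cube in direction $c$, by the saddle map with the sign of that edge. Then $H$ commutes with every $\xi_q$ and anticommutes with the edge maps at other crossings. Two successive saddles at $c$ give multiplication by $x_p+x_{p'}$, since $p$ and $p'$ lie on different local arcs in both resolutions. So, replacing $H$ by $-H$ if necessary, $dH+Hd=\xi_{p'}-\xi_p$. The automorphism $1+y_pH$ is $\Lambda$--linear and preserves the bigrading, and
\[
(1+y_pH)\,d_\p\,(1-y_pH)=d_\p+y_p(\xi_{p'}-\xi_p).
\]
The right side is the differential after the slide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:properties}(2)]
Slide $p$ next to another marked point $q$. Then $y_p\xi_p+y_q\xi_q=(y_p+y_q)\xi_q$. If we use $y_p+y_q$ in place of $y_q$ as a generator of $\Lambda$, then $y_p$ no longer occurs in the differential. It contributes the factor $V=\langle 1,y_p\rangle$.
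\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:properties}(3)]
Adding a marked point forms the mapping cone of an endomorphism, so it at most doubles the rank. For a knot that is already marked, it exactly doubles the rank, by (2). It remains to show that $\Kh(L,\{p\})\cong\rKh(L,p)^{\oplus2}$.

Let $C$ be Lee's complex, built from the Frobenius algebra $R[t,x]/(x^2-t)$ over $R[t]$ \cite{Lee,Kho}. Since $\xi=\xi_p$ satisfies $\xi^2=t$, it is a complex of free $R[\xi]$--modules with $C/\xi^2C=\CKh(L)$. Give $\Lambda(e,e')\otimes C$ the differential
\[
d+e\xi+e'\xi^2=d+(e+\xi e')\xi .
\]
As $\xi^2$ is injective, the left side shows that this complex is quasi-isomorphic to the cone of $\xi$ on $C/\xi^2C$, which is $\CKh(L,\{p\})$. In the generators $e+\xi e'$ and $e'$, the right side exhibits it as two copies of the cone of $\xi$ on $C$. Each copy is quasi-isomorphic to the reduced complex $C/\xi C$.
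\end{proof}

\subsection{Planar unlinks and saddles}
Let $(L,\p)$ be a non-degenerate crossingless diagram. As in \cite{BLS}, orient it as the boundary of the black regions. Then
\[
\CKh(L,\p)=\Lambda\otimes R[x_1,\dots,x_l]/(x_1^2,\dots,x_l^2),\qquad d_\p=\sum_i\sigma_ix_i .
\]
For $S\subset\{1,\dots,l\}$, write $\sigma_S=\prod_{i\in S}\sigma_i$ and $\bar x_S=\prod_{i\notin S}x_i$. Choose one marked point on each component, and let $\Lambda_0$ be generated by the remaining $y_p$. Then $\Lambda=\Lambda_0\otimes\Lambda(\sigma_1,\dots,\sigma_l)$. The products $a\sigma_S$, with $a$ a monomial of $\Lambda_0$ and $|S|=k$, form a basis of $G^k(L)$. Thus
\begin{equation}\label{eq:rank}
G^k(L)\text{ is free of rank }2^{m-l}\tbinom{l}{k}.
\end{equation}

\begin{proposition}\label{prop:kh}
The formula $\kappa(a\sigma_S)=[a\sigma_S\,\bar x_S]$, for $a\in\Lambda$ and $a\sigma_S$ regarded in $G^{|S|}(L)$, defines an isomorphism of $\Lambda$--modules $\kappa\colon G(L)\to\Kh(L,\p)$. It places $G^k(L)$ in delta grading $l/2-k$, and it identifies \eqref{eq:model} with the Khovanov split and merge maps.
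\end{proposition}

\begin{proof}
The complex is the tensor product of $\Lambda_0$ with the complexes $\langle 1,\sigma_i,x_i,\sigma_ix_i\rangle$, whose only differential is $1\mapsto\sigma_ix_i$. So the formula, restricted to $a\in\Lambda_0$, defines a $\Lambda_0$--linear isomorphism. The ideal $J$ acts trivially on both sides, because $\sigma_i\sigma_S\bar x_S$ vanishes for $i\in S$ and equals $d_\p(\sigma_S\bar x_{S\cup\{i\}})$ for $i\notin S$. Hence $\kappa$ is $\Lambda$--linear, and the formula holds for all $a$. The delta grading of $y_p$ is $0$, and that of $\bar x_S$ is $l/2-|S|$.

By linearity, it suffices to check the saddle maps on the classes $\sigma_S$. Each unaffected circle contributes a factor $\sigma_i$ or $x_i$, which is killed by $\sigma_ix_i$ and is carried along unchanged. We omit these factors. The split map gives
\[
x_1\mapsto x'x'',\qquad \sigma_1\mapsto(\sigma'+\sigma'')(x'+x'')=\sigma'x''+\sigma''x'+d_\p(1).
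\]
That is, $\kappa(1)\mapsto\kappa(1)$ and $\kappa(\sigma_1)\mapsto\kappa(\sigma'+\sigma'')$. The merge map gives
\[
x'x''\mapsto0,\qquad \sigma'x''\mapsto\sigma'x_1,\qquad\sigma''x'\mapsto\sigma''x_1,\qquad\sigma'\sigma''\mapsto\sigma'\sigma_1 .
\]
These are the images under $\kappa$ of $0\in G^{-1}$, of $\sigma',\sigma''\in G^0$, and of $\sigma'\sigma''=\sigma'\sigma_1\in G^1$, as required.
\end{proof}

\section{The Floer side}\label{sec:hf}

In this section $R$ is $\Z$ or $\Z_2$. Over $\Z$ we use, as \cite{BLS} does, the orientations of Alishahi and Eftekhary \cite{AE}, for which $\alpha$ and $\beta$ boundary degenerations cancel. This condition does not refer to the basepoints.

\subsection{Background}
Let $(\Sigma,\bm\alpha,\bm\beta,\w,\z)$ be an admissible Heegaard diagram for $\hL$. Each $p\in\p$ gives a pair of basepoints $w_p,z_p$ in one component of $\Sigma\smallsetminus\bm\alpha$, and the extra unknot gives a pair $w_0,z_0$. The differential of $\CFK$ counts holomorphic disks of index one that avoid all basepoints. On its homology $\HFK(\hL)$, the element $y_p$ acts by the map $\Psi_p$, which counts the disks that cover $z_p$ once and avoid all other basepoints.

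Forgetting $\w$ leaves a multi-pointed diagram for $S^3$. Every periodic domain is a combination of components of $\Sigma\smallsetminus\bm\alpha$ and $\Sigma\smallsetminus\bm\beta$, so it has equal total multiplicities $n_\w$ and $n_\z$. The diagram therefore remains admissible. The same applies to triples on $S^2$.

Let $C^-(\bm\alpha,\bm\beta)$ be the free $R[U_p: p\in\p]$--module on $\T_\alpha\cap\T_\beta$. Its differential $\partial$ counts index-one disks $\phi$ avoiding $z_0$, with weight $\prod_pU_p^{n_{z_p}(\phi)}$. Expand it as
\[
\partial=\hd+\sum_{p\in\p}U_p\Phi_p+(\text{higher order in }U),
\]
and let $\hH$ be the homology of $\hd$ on the $R$--span of $\T_\alpha\cap\T_\beta$. The Maslov grading satisfies $M_\z(\x)-M_\z(\y)=\mu(\phi)-2n_\z(\phi)$ for $\phi\in\pi_2(\x,\y)$, and $U_p$ has degree $-2$. Normalize it so that the top degree of $\hH$ is zero. Exchanging the roles of $\w$ and $\z$ defines $M_\w$.

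We quote the following foundational results; see \cite[Sections 7--9]{OS}, \cite[Section 4]{OSLink}, and \cite[Section 9]{JTZ}, and for the signs \cite[Sections 5--6]{AE} and \cite{SarSigns}.

\begin{theorem}\label{thm:HF}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\partial^2=0$. The graded $R[U_p]$--linear chain homotopy type of $C^-$ is the same for all admissible diagrams of $S^3$ with basepoints $\z$. Heegaard moves that also avoid $\w$ give equivalences filtered by $\w$, which induce isomorphisms of $\HFK$ preserving $M_\w$ and $M_\z$.
\item[(b)] Let $(S^2,\bm\alpha,\bm\beta,\bm\gamma,\z)$ be an admissible triple in which each system of curves has one point of $\z$ in each complementary component. Thus $\bm\beta$ and $\bm\gamma$ differ by isotopies and handleslides avoiding $\z$. Let $\Theta\in C^-(\bm\beta,\bm\gamma)$ be a cycle of degree zero that generates the top degree of $\hH(\bm\beta,\bm\gamma)$. Then counting triangles with a corner at $\Theta$ gives a degree-preserving $R[U_p]$--linear chain homotopy equivalence $C^-(\bm\alpha,\bm\beta)\to C^-(\bm\alpha,\bm\gamma)$.
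\end{enumerate}
\end{theorem}

Part (b) is handleslide invariance; associativity of the triangle maps passes from one move to a sequence of moves. In the setting of (b), every class $\psi\in\pi_2(\x,\bm\theta,\y)$ satisfies
\begin{equation}\label{eq:triangle}
M_\z(\y)=M_\z(\x)+M_\z(\bm\theta)-\mu(\psi)+2n_\z(\psi).
\end{equation}
Indeed, this holds for the classes counted in (b), it is preserved by splicing in disks, and any two classes on $S^2$ are related by such splicing.

\subsection{The basepoint action}
The linear and quadratic terms of $\partial^2=0$ show that the $\Phi_p$ anticommute with $\hd$, and that on $\hH$ they anticommute with one another and square to zero. So $\hH$ is a $\Lambda$--module, with $y_p$ acting by $\Phi_p$ in degree $+1$. Likewise, the linear terms of the equation $\partial f=f\partial$ show that an $R[U_p]$--linear chain map $f$ induces a $\Lambda$--linear map on $\hH$.

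\begin{lemma}\label{lem:free}
The $\Lambda$--module $\hH$ is free on one generator, of degree $-m$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HF}(a) we may choose the diagram. On $S^2$, let $\alpha_p$ be a small circle around $z_p$, and let $\beta_p$ be a small translate meeting it in two points $\theta_p^\pm$. The only nonnegative domains of index one that avoid $z_0$ are bigons. For each $p$, one of these goes from $\theta_p^-$ to $\theta_p^+$ and covers $z_p$, and two empty ones go back. If the signed count of the two empty bigons starting at a generator $\x$ is $c$, then the coefficient of $U_p\x$ in $\partial^2\x$ is $\pm c$. Hence $c=0$ and $\hd=0$. Since $\Phi_p$ replaces $\theta_p^-$ by $\pm\theta_p^+$, the generator $\{\theta_p^-\}_{p\in\p}$ is a basis over $\Lambda$.
\end{proof}

The generator is unique up to sign. We use it to identify $\hH$ with $\Lambda$.

\subsection{Unlinks}
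From now on, $\LL$ is a non-degenerate unlink with $l$ components. We first recall its Poincar\'e polynomial, using the diagram of \cite[Section 4]{BL} and \cite[Section 3.4]{BLS}.

\begin{lemma}\label{lem:series}
The $R$--module $\HFK(\hL)$ is free. If bigrading $(M_\w,M_\z)=(-a,-b)$ is recorded by $s^at^b$, its Poincar\'e polynomial is $(1+st)^l(s+t)^{m-l}$.
\end{lemma}

\begin{proof}
For a component with $r$ marked points, place $w_1,z_1,\dots,w_r,z_r$ in a row. Draw a circle $\alpha_i$ around $w_i,z_i$ and, for $i<r$, a circle $\beta_i$ around $z_i,w_{i+1}$. Let $\beta_r$ surround the whole picture, except that it cuts an empty bigon off the far end of the disk bounded by $\alpha_r$. Put the $l$ pictures side by side, with $w_0,z_0$ outside. This is an admissible diagram for $\hL$.

The curve $\beta_r$ meets only $\alpha_r$. Working backwards along the row, we see that a generator is a choice of one of the two points of $\alpha_i\cap\beta_i$ for each $i$. There are thus $2^m$ generators, and Lemma \ref{lem:free} forces $\hd=0$. So the differential of $\CFK$ vanishes, and so does the analogue of $\hd$ for $\w$. The two points of $\alpha_i\cap\beta_i$ are joined by a bigon that contains only $z_i$ if $i<r$, and is empty if $i=r$. These contribute factors $s+t$ and $1+st$. This gives the polynomial up to a monomial, which is $1$ by our normalization.
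\end{proof}

Return to an arbitrary admissible diagram for $\hL$, and define the \emph{order} of a generator by
\[
j=\tfrac12(M_\w+M_\z+m+l).
\]
The Maslov and Alexander gradings of \cite{BLS} are $M=M_\w+\frac l2$ and $A=\frac12(M_\w-M_\z-m+l)$, so $\delta=A-M=\frac l2-j$. By Lemma \ref{lem:series} and \eqref{eq:rank}, the part $\HFK_k$ of order $k$ has the same rank as $G^k(L)$. A disk $\phi\in\pi_2(\x,\y)$ of index one satisfies
\begin{equation}\label{eq:order}
j(\y)=j(\x)-1+n_\w(\phi)+n_\z(\phi).
\end{equation}
Let $F^k\subset\hH$ consist of the classes of cycles all of whose generators have order at least $k$.

\begin{proposition}\label{prop:hf}
Under the identification $\hH=\Lambda$, we have $F^k=J^k$. Taking the part of order $k$ of a cycle gives isomorphisms $J^k/J^{k+1}\to\HFK_k$, whose sum is an isomorphism of $\Lambda$--modules $\lambda\colon G(L)\to\HFK(\hL)$.
\end{proposition}

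\begin{proof}
By \eqref{eq:order}, $\hd$ does not decrease $j-M_\z$, and the part that preserves it is the differential of $\CFK$. This gives a spectral sequence from $\HFK(\hL)$ to $\hH$. Both are free of rank $2^m$, and a nonzero differential would lower the rank, so the sequence collapses. Since everything is graded by $M_\z$, we may index the filtration by $j$ instead. We obtain
\begin{equation}\label{eq:gr}
F^k/F^{k+1}\cong\HFK_k,\qquad F^0=\hH .
\end{equation}
As always for a collapsing spectral sequence, a filtered chain map acts on these quotients by its leading term. By \eqref{eq:order}, $\Phi_p$ does not decrease the order, and its leading term is $\Psi_p$. Thus each $F^k$ is a submodule, and \eqref{eq:gr} is $\Lambda$--linear.

Next, $\sigma_i$ acts trivially on $\HFK(\hL)$. To see this, exchange $\w$ and $\z$ in the preceding paragraph. The resulting spectral sequence also collapses. Its first differential counts disks with $n_\w=0$ and $n_\z=1$, so
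\[
\Psi_0+\sigma_1+\dots+\sigma_l=0\quad\text{on }\HFK(\hL),
\]
where $\Psi_0$ is the map for $z_0$. Each component of $\hL$ has its own Alexander grading, which drops along a disk by the total multiplicity at that component's $z$ basepoints minus that at its $w$ basepoints. Each summand above lowers the grading of its own component by one and preserves the others. So each summand vanishes.

It follows that $JF^k\subset F^{k+1}$, and hence $J^k\subset F^k$. The modules $\Lambda/J^k$ and $\Lambda/F^k$ are free of the same rank, by \eqref{eq:rank} and \eqref{eq:gr}. The surjection between them is therefore an isomorphism.
\end{proof}

The only choice in $\lambda$ is the sign of the generator of $\hH$. In particular, $\lambda$ commutes up to sign with the maps induced by Heegaard moves, since these are leading terms of graded $\Lambda$--linear isomorphisms of $\hH$.

\subsection{Saddles}
Let $\LL$ and $\LL'$ be non-degenerate planar unlinks, with $l$ and $l'=l\pm1$ components, related by a split or a merge. A \emph{saddle triple} is an admissible triple $(S^2,\bm\alpha,\bm\beta,\bm\gamma,\w,\z)$ such that:
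\begin{itemize}
\item $(\bm\alpha,\bm\beta)$ and $(\bm\alpha,\bm\gamma)$ represent $\hL$ and $\hL{}'$;
\item $(\bm\beta,\bm\gamma)$ has $2^m$ generators, and represents an $(m-1)$--component unlink with $m$ marked points, together with the extra unknot.
\end{itemize}
The triples of \cite[Section 3.5]{BLS}, in either order, are of this kind, as are those of Section \ref{sec:cube}.

By Lemmas \ref{lem:free} and \ref{lem:series}, $\hd$ vanishes for $(\bm\beta,\bm\gamma)$, and the generators have Poincar\'e polynomial $(1+st)^{m-1}(s+t)$. There are two Alexander gradings, and their top generators are $\Theta^0$ and $\Theta^1$, with $(M_\w,M_\z)=(-1,0)$ and $(0,-1)$ respectively. The saddle map
\[
f^0\colon\HFK(\hL)\to\HFK(\hL{}')
\]
counts the triangles with a corner at $\Theta^0$ that avoid all basepoints.

\begin{proposition}\label{prop:saddle}
The isomorphisms $\lambda$ identify $f^0$, up to sign, with the map \eqref{eq:model} induced by the identity of $\Lambda$.
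\end{proposition}

\begin{proof}
The generator $\Theta^0$ is the only one with $M_\z=0$. It is a cycle in $C^-(\bm\beta,\bm\gamma)$, because $\hd=0$ and multiples of the $U_p$ have degree at most $-2$. By Theorem \ref{thm:HF}(b), the triangles with a corner at $\Theta^0$ that avoid $\z$ define a graded $\Lambda$--linear isomorphism $\hH(\bm\alpha,\bm\beta)\to\hH(\bm\alpha,\bm\gamma)$. It sends the generator to plus or minus the generator, so it is $\pm\mathrm{id}_\Lambda$.

The same reasoning applies to $\w$ and $\Theta^1$, so \eqref{eq:triangle} holds for both sets of basepoints. Adding the two formulas, a class $\psi\in\pi_2(\x,\Theta^0,\y)$ with $\mu(\psi)=n_\z(\psi)=0$ satisfies
\[
j(\y)=j(\x)+\tfrac12(l'-l-1)+n_\w(\psi).
\]
The middle term is $0$ for a split and $-1$ for a merge. So the isomorphism is filtered, with the shift in \eqref{eq:model}, and its leading term is $f^0$. Now apply Proposition \ref{prop:hf}.
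\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:properties}(4)]
By part (1), we may use a crossingless diagram. The required isomorphism is $\lambda\kappa^{-1}$, by Propositions \ref{prop:kh}, \ref{prop:hf}, and \ref{prop:saddle}.
\end{proof}

\begin{remark}
Although we do not need this, the second exterior action of \cite{BLS} is also visible in the model. The contraction $y_p^*$ maps $J^k$ into $J^{k-1}$, so it acts on $G(L)$. Taking $p$ among the points chosen in defining $\Lambda_0$, the formula for $\kappa$ shows that it corresponds to $y_p^*\otimes\xi_p$. On the Floer side, let $B_p$ count the same disks as $\hd$, weighted by the intersection number of their $\alpha$ boundary with an arc from $z_0$ to $z_p$. Its leading term is Ni's homology action \cite{Ni}. Count, with these weights, the ends of the index-two moduli spaces that cover $z_q$ once and avoid the rest of $\z$. The only boundary degeneration with nonzero weight is the $\alpha$ degeneration when $q=p$. So $B_p\Phi_q+\Phi_qB_p=\delta_{pq}$ on $\hH$, for a suitable orientation of the arc. Since $B_p$ kills the generator of $\hH$ for degree reasons, $B_p=y_p^*$. Thus $\lambda\kappa^{-1}$ respects both actions, and is the isomorphism of \cite[Proposition 3.6]{BLS}.
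\end{remark}

\section{The cubes of resolutions}\label{sec:cube}

All coefficients are now in $\Z_2$. Let $L$ be a diagram with $n$ crossings, $n_+$ of them positive, and with a marked point on each edge. Let $\LL_v=(L_v,\p)$ be its resolution at $v\in\{0,1\}^n$.

\subsection{The Floer cube}
We recall the admissible multi-diagram on $S^2$ from \cite[Section 4.1]{BLS}. Each edge has a basepoint at either end and an $\alpha$ circle around it, and $w_0,z_0$ lie in the unbounded region. At each crossing, $\bm\beta(v)$ has two circles. One surrounds the four nearby basepoints. The other lies inside it and surrounds the two basepoints joined by one arc of $L_v$. Circles common to different $v$ are replaced by small translates meeting in two points. Orienting every $L_v$ as the boundary of the black regions divides the basepoints into $\w$ and $\z$, independently of $v$. Then $(\bm\alpha,\bm\beta(v))$ represents $\hL_v$; mirroring does not matter for an unlink.

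Let $u\lessdot v$ be an edge of the cube, at a crossing $c$. Each curve of $\bm\beta(u)$ meets its counterpart in $\bm\beta(v)$ twice and meets no other. This pair represents a crossingless link, with one circle through the four basepoints at $c$ and one circle for each remaining pair of basepoints. So $(\bm\alpha,\bm\beta(u),\bm\beta(v))$ is a saddle triple. Further marked points on an edge add circles common to all $v$, and do not affect this.

The group $X=\bigoplus_v\CFK(\bm\alpha,\bm\beta(v))$ is graded by $\delta+\frac12(|v|-n_+)$ and filtered by $|v|$. For each path $v^0\lessdot\dots\lessdot v^k$ with $k\ge0$, the differential $D$ counts the $(k+2)$--gons that avoid all basepoints and have $\Theta^0$ or $\Theta^1$ at each of their $k$ corners between $\beta$ curves. The map $D^0$ keeps the terms in which all these corners are $\Theta^0$.\footnote{By splicing triangles and using \eqref{eq:triangle}, a term with $r$ corners $\Theta^1$ changes $M_\z-|v|$ by $-1-r$. So $D^0$ is the top-degree part of $D$, and $(D^0)^2=0$ follows from the identity $D^2=0$ of \cite{BL}.}

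\subsection{Comparison of the $E_1$ pages}

\begin{proof}[Proof of Theorem \ref{thm:E1}]
By definition, the $E_1$ page of $(X,D^0)$ is $\bigoplus_v\HFK(\hL_v)$, and $d_1$ is the sum of the maps $f^0$ over the edges of the cube. The $E_1$ page of $\CKh(L,\p)$ is $\bigoplus_v\Kh(L_v,\p)$, and $d_1$ is the sum of the Khovanov merge and split maps. Over $\Z_2$ the isomorphisms $\kappa$ and $\lambda$ have no sign ambiguity. Propositions \ref{prop:kh}, \ref{prop:hf}, and \ref{prop:saddle} therefore identify both pages, as complexes of $\Lambda$--modules, with
\[
\bigoplus_{v\in\{0,1\}^n}G(L_v),
\]
where every edge map is induced by the identity of $\Lambda$. In both cubes the delta grading at $v$ is shifted by $\frac12(|v|-n_+)$. So if $L_v$ has $l_v$ components, $G^k(L_v)$ lies in grading $\frac12(l_v+|v|-n_+)-k$ on both sides.
\end{proof}

\end{document}
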